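\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}

\title{Conformal deformations of generic triangulated surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed triangulated surface of genus $g$ in Euclidean space has at least $|V|-6g+6$ independent infinitesimal conformal deformations, and it has more exactly if it is isothermic. We study this dimension at a generic realization. We determine all its possible values for a given genus and number of vertices, and we compute it for every triangulated torus.

In any genus, the excess over $|V|-6g+6$ is caused by a subgraph with at most $42g$ vertices. It vanishes if all non-separating cycles are longer than a constant times $\log 2g$. Both orders of magnitude are optimal.
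\end{abstract}

\maketitle

\section{Introduction}

Two assignments of edge lengths to a triangulated surface are conformally equivalent if they differ by scale factors at the vertices \cite{Luo,BPS}. Lam and Pinkall \cite{LP1} studied the deformations of a surface in space which preserve this structure, and found that the exceptional surfaces are discrete analogues of isothermic surfaces.

Let $M=(V,E,F)$ be a closed, connected and oriented triangulated surface of genus $g$. A realization $f:V\to\R^3$ is \emph{non-degenerate} if $f_i\neq f_j$ for all edges $\{ij\}$. An infinitesimal deformation $\dot f:V\to\R^3$ is \emph{conformal} if for some $u:V\to\R$
\begin{equation}\label{eq:conf}
\langle f_j-f_i,\dot f_j-\dot f_i\rangle=\tfrac12(u_i+u_j)\,|f_j-f_i|^2\qquad\forall\{ij\}\in E.
\end{equation}
We write $c(f)$ for the dimension of the space of these deformations. An \emph{isothermic stress} is a function $k:E\to\R$ with
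\begin{equation}\label{eq:iso}
\sum_j k_{ij}(f_j-f_i)=0,\qquad \sum_j k_{ij}|f_j-f_i|^2=0\qquad\forall i\in V,
\end{equation}
and $f$ is \emph{isothermic} if it carries a non-zero one. The theorem of Lam and Pinkall says that
\begin{equation}\label{eq:LP}
c(f)\geq |V|-6g+6,
\end{equation}
with equality exactly if $f$ is not isothermic.

This leaves open whether equality ever holds for a given $M$, and what the true minimum
\[
c(M):=\min_f c(f)
\]
over all non-degenerate realizations is. The minimum is attained on an open dense set, which contains the \emph{generic} realizations, i.e.\ those with algebraically independent coordinates. We call $M$ \emph{generically isothermic} if $c(M)>|V|-6g+6$. In this case all its non-degenerate realizations are isothermic. Otherwise the conformal classes realized in $\R^3$ contain an open set.

Two cases were known. Surfaces with $|V|<6g+4$ are generically isothermic \cite{LP1}. Spheres are not, as a consequence of Gluck's theorem \cite{Gluck,LP2}.

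Our first result gives the whole range of $c(M)$. Let $n_g$ be the least number of vertices in a triangulation of genus $g$. It is known \cite{JR,Huneke} that
\begin{equation}\label{eq:JR}
n_g=\Big\lceil \frac{7+\sqrt{1+48g}}{2}\Big\rceil\quad\text{for } g\neq2,\qquad n_2=10.
\end{equation}

\begin{theorem}\label{thm:range}
Every closed triangulated surface of genus $g$ satisfies
\[
\max\{10,\,|V|-6g+6\}\leq c(M)\leq |V|-n_g+10 .
\]
For each $g$ and each $|V|\geq n_g$, every integer in this range occurs.
\end{theorem}

In particular the threshold $6g+4$ is sharp. Next we ask which triangulations take which value. Let $e(X)$ be the number of edges with both ends in $X\subset V$, and put
\[
\Delta(M):=\max_{|X|\geq4}\ \max\{0,\ e(X)-4|X|+10\}.
\]
The natural guess is that this count of Maxwell type is the only correction to \eqref{eq:LP}. We decide it in every genus.

\begin{theorem}\label{thm:count}
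We have $c(M)\geq|V|-6g+6+\Delta(M)$, and equality holds for all $M$ of genus $g\leq1$. For each $g\geq 2$ there is a generically isothermic $M$ with $\Delta(M)=0$.
\end{theorem}

Thus a torus is generically isothermic if and only if it has $6$, $7$, $8$ or $9$ vertices which span at least $15$, $19$, $23$ or $27$ edges respectively. In higher genus the count fails, but the obstructions still have bounded size.

\begin{theorem}\label{thm:support}
For a generic realization of $M$, all isothermic stresses vanish outside one subgraph with at most $42g$ vertices. For no $g\geq1$ can $42g$ be replaced by a number smaller than $9g$.
\end{theorem}

Hence in each genus the generically isothermic surfaces are characterized by containing one of finitely many graphs. We deduce a topological condition for equality in \eqref{eq:LP}.

\begin{theorem}\label{thm:cycles}
Let $g\geq1$. If every non-separating cycle of $M$ has more than $48\log_2(2g)$ edges, then $c(M)=|V|-6g+6$. On the other hand, there is a generically isothermic surface of genus $g$ whose non-contractible cycles all have more than $\log_7 g$ edges.
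\end{theorem}

We do not know the best constants in the last two theorems, except that $9$ is optimal in Theorem \ref{thm:support} for $g=1$. We also have no closed formula for $c(M)$ when $g\geq2$.

Conformal deformations correspond to isometric deformations of a framework inscribed in a quadric in $\R^4$ \cite{LP1,LP2}. For generic frameworks in $\R^4$, Nevo \cite{Nevo} showed that graphs without a $K_6$ minor have no stress. The analogous problem for exterior algebraic shifting was studied by Keehn and Nevo \cite{KN} in small genus, and by Bulavka, Nevo and Peled \cite{BNP} for sufficiently fine Delaunay triangulations. These results concern different matrices and do not cover points on a quadric. In the other direction, our conditions for the absence of stresses pass to generic frameworks in $\R^4$ by semicontinuity.

In Sections \ref{sec:local} and \ref{sec:planar} we adapt standard tools of rigidity theory to the quadric. In Sections \ref{sec:range} and \ref{sec:support} we flatten a generic realization into a plane, which yields the general bounds. Tori are treated in Section \ref{sec:tori}. The examples in Sections \ref{sec:sums} and \ref{sec:long} complete the proofs of Theorems \ref{thm:count}, \ref{thm:support} and \ref{thm:cycles}.

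\section{Notations}

All graphs are finite and simple. We write $n(G)$ and $m(G)$ for the numbers of vertices and edges, $N(i)$ for the set of neighbors of $i$, and $N[i]=N(i)\cup\{i\}$. The subgraph induced by $X$ is $G[X]$. The graph $G/vw$ arises by contracting $\{vw\}$ and merging parallel edges. We do not distinguish $M$ from its graph.

For $p:V(G)\to\R^{d+1}$, the \emph{rigidity matrix} $R(p)$ sends $q:V(G)\to\R^{d+1}$ to the function $\langle p_i-p_j,q_i-q_j\rangle$ on edges. The elements of its kernel are \emph{motions}. The elements of its left kernel are \emph{stresses}, i.e.\ functions $k$ with $\sum_jk_{ij}(p_j-p_i)=0$ for all $i$. We identify $k$ with its symmetric \emph{stress matrix} $\Omega$, given by
\[
(\Omega x)_i=\sum_j k_{ij}(x_i-x_j).
\]
The $i$-th row of $\Omega$ is an affine dependency of the points $p$ and is supported in $N[i]$.

The \emph{lift} of $f:V(G)\to\R^d$ is the map $p_i=(f_i,|f_i|^2)$ to the paraboloid in $\R^{d+1}$. We use $d=2$ and $d=3$. The rank of $R$ at the lift is maximal if $f$ is generic. For generic $f$ let $\mu_d(G)$ be the dimension of the space of motions. Let $s(G)$ and $t(G)$ be the dimensions of the space of stresses for $d=3$ and $d=2$ respectively. Then
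\begin{equation}\label{eq:index}
\mu_3=4n-m+s,\qquad \mu_2=3n-m+t.
\end{equation}
If $n\geq d+1$, the Euclidean motions show $\mu_d\geq\binom{d+2}{2}$, and we call $G$ \emph{$d$-rigid} if equality holds.

The \emph{support} of $G$ is the subgraph formed by the edges on which some stress of a generic lift is non-zero. It does not depend on the generic realization. We mean $d=3$ unless we speak of the \emph{planar support}. Any $d+2$ points of a generic lift are affinely independent. So the support has minimum degree at least $5$, and the planar support at least $4$. In particular, deleting a vertex of degree at most $4$ does not change $s$.

\begin{lemma}[cf.\ \cite{LP1}]\label{lem:dim}
The isothermic stresses of $f$ are the stresses of its lift, and their dimension is $c(f)-(|V|-6g+6)$. Hence
\[
c(M)=\mu_3(M)=|V|-6g+6+s(M).
\]
\end{lemma}

\begin{proof}
The first claim follows from $|f_j|^2-|f_i|^2=|f_j-f_i|^2+2\langle f_i,f_j-f_i\rangle$. The system \eqref{eq:conf} has $4|V|$ unknowns $(\dot f,u)$ and $|E|=3|V|-6+6g$ equations, and its transpose is \eqref{eq:iso}. Since every vertex lies in a triangle, $\dot f$ determines $u$.
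\end{proof}

\begin{lemma}\label{lem:perturb}
Suppose a smooth family of linear maps $A(x)$ has maximal rank at $x_0$. Then every directional derivative of $A$ at $x_0$ maps the kernel of $A(x_0)$ into its image.
\end{lemma}

\begin{proof}
The rank is constant near $x_0$. So a kernel vector extends to a smooth $v(x)$ with $A(x)v(x)=0$, and we differentiate this equation.
\end{proof}

\section{Local operations}\label{sec:local}

We need two classical operations in a form which keeps the vertices on the paraboloid. The first is Whiteley's vertex splitting \cite{Whiteley}.

\begin{lemma}\label{lem:split}
Suppose the ends of an edge $\{vw\}$ have exactly $\kappa$ common neighbors. Then
\[
\mu_d(G)\leq\mu_d(G/vw)+\max\{0,d-\kappa\}.
\]
In particular, if $\kappa\leq3$ then $s(G)\leq s(G/vw)$.
\end{lemma}

\begin{proof}
Take a generic realization of $G/vw$ with the merged vertex at $f_v$, and put $f_w=f_v+\varepsilon\xi$. We divide the row of $\{vw\}$ in $R$ by $\varepsilon$ and let $\varepsilon\to0$. This row becomes $\langle\tau,q_w-q_v\rangle$, where $\tau$ is the tangent vector of the paraboloid at $p_v$ lying over $\xi$.

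If $q$ is in the kernel of the limit matrix, then $q_w-q_v$ is orthogonal to $\tau$ and to the chords $p_a-p_v$ for all common neighbors $a$. No chord is tangent, so we can choose $\tau$ outside the span of $\min\{\kappa,d\}$ of these chords. Then $q_w-q_v$ lies in a space of dimension at most $\max\{0,d-\kappa\}$. The solutions with $q_w=q_v$ are motions of $G/vw$. The first claim follows by semicontinuity. The second follows from \eqref{eq:index} and $m(G)=m(G/vw)+1+\kappa$.
\end{proof}

The second operation is Henneberg's edge splitting. We add the assumption of a triangle, in order to exclude the motion of bipartite frameworks on a quadric described in \cite{BR}.

\begin{lemma}\label{lem:henneberg}
Let $v$ be a vertex of degree $5$ which lies in a triangle of $G$, and let $a,b\in N(v)$ be non-adjacent. If $s(G-v+ab)=0$, then $s(G)=0$.
\end{lemma}

\begin{proof}
A generic lift of $G-v$ has a motion $q$ with $\langle p_a-p_b,q_a-q_b\rangle\neq0$. The five points $p_i$, $i\in N(v)$, are affinely independent. After subtracting a Euclidean motion we thus have $q_i=Ap_i$ on $N(v)$ for a symmetric matrix $A$. Let $\alpha_i$ be the barycentric coordinates of $p_v$ with respect to these points.

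If $q$ extends to $v$, we sum the equations $\langle p_v-p_i,q_v-Ap_i\rangle=0$ with weights $\alpha_i$ and get
\[
\langle p_v,Ap_v\rangle=\sum_i\alpha_i\langle p_i,Ap_i\rangle .
\]
The right side is affine in $p_v$. Suppose this holds for all $p_v$ on the paraboloid. Then the difference of the two sides is a multiple of the equation of the paraboloid, and so for some constant $\lambda$
\[
\langle p_i-p_j,q_i-q_j\rangle=\lambda|f_i-f_j|^2\qquad\forall i,j\in N(v).
\]
Two neighbors of $v$ are adjacent, which forces $\lambda=0$. This contradicts the choice of $q$.

Hence $q$ does not extend for generic $f_v$. A motion of $G$ is determined by its restriction to $G-v$, so $\mu_3(G)\leq\mu_3(G-v)-1$. By \eqref{eq:index} we get $s(G)\leq s(G-v)=0$.
\end{proof}

\section{Planar realizations}\label{sec:planar}

Fogelsanger \cite{Fog} proved that generic triangulated surfaces in $\R^3$ are infinitesimally rigid. We need this for vertices on the paraboloid. The proof below is his, with Lemma \ref{lem:split} in place of the usual vertex splitting.

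\begin{proposition}\label{prop:fog}
Every closed triangulated surface is $2$-rigid, and so $t(M)=6g$. Every graph $G$ embedded in a closed oriented surface of genus $g$ has $t(G)\leq6g$.
\end{proposition}

\begin{proof}
The second claim follows from the first, since $G$ is a subgraph of a triangulation. We call a minimal non-empty set of triangles with zero boundary modulo $2$ a \emph{circuit}. The faces of $M$ form a circuit. We show by induction on the number of vertices that the graph of any circuit $\Sigma$ is $2$-rigid.

Fix an edge $\{vw\}$ and let $\Sigma^\circ$ consist of the triangles not containing it. When we identify $w$ with $v$, the image of $\Sigma^\circ$, counted with multiplicity, has zero boundary. So $\Sigma^\circ$ splits into parts $\Sigma_1,\dots,\Sigma_r$, each of which maps bijectively onto a circuit or two-to-one onto a triangle. The graph of each image is $2$-rigid by induction.

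The boundary of $\Sigma_i$ is non-zero by the minimality of $\Sigma$, and it vanishes after the identification. So it consists of the edges $\{vx\}$ and $\{wx\}$ for $x$ in a non-empty set $X_i$. Since $\partial\partial\Sigma_i=0$, the number $|X_i|$ is even. Let $G_i$ be the graph of $\Sigma_i$ together with $\{vw\}$. In $G_i$ the vertices $v,w$ have at least two common neighbors, so $G_i$ is $2$-rigid by Lemma \ref{lem:split}.

If $\{vwx\}\in\Sigma$, then $\{vx\}$ also lies in a triangle of $\Sigma^\circ$. Hence each triangle of $\Sigma$ has all its vertices in some $G_i$. The union of two $2$-rigid graphs with three common vertices is $2$-rigid. Let $G'$ be a $2$-rigid union of as many $G_i$ as possible. Any remaining $G_i$ meets $G'$ only in $v$ and $w$. If one remains, the triangles of $\Sigma$ with all vertices in $G'$ form a non-empty proper subset whose boundary is contained in $\{vw\}$. This boundary is then zero, contradicting minimality.
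\end{proof}

\section{Bounds on the dimension}\label{sec:range}

In this section we prove Theorem \ref{thm:range}. Let $y:V(G)\to\R^2$ be generic and $z:V(G)\to\R$. We consider the family
\begin{equation}\label{eq:flat}
p^\delta_i:=(y_i,\ z_i,\ |y_i|^2+\delta z_i^2)\in\R^4 .
\end{equation}
For $\delta=\varepsilon^2>0$ it is a linear image of the lift of $(y,\varepsilon z)$ and has the same stresses. Let $S$ be the space of stress matrices of the lift of $y$, so that $\dim S=t(G)$. The stresses of $p^0$ form the space
\[
S_z:=\{\Omega\in S\mid \Omega z=0\}.
\]
We put $\rho(S):=\max_z\dim Sz$, where $Sz=\{\Omega z\mid\Omega\in S\}$. Semicontinuity at $\delta=0$ gives
\begin{equation}\label{eq:semi}
s(G)\leq t(G)-\rho(S).
\end{equation}

The next lemma uses a standard argument on locally linearly dependent operators \cite{BS}. Similar estimates underlie algebraic proofs of the Heawood bound \cite{Kalai}.

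\begin{lemma}\label{lem:sym}
Let $S\neq0$ be any space of symmetric matrices and $\rho=\rho(S)$. For all $z$ in an open dense set, the space $W_z:=Sz\cap z^\perp$ has dimension $\rho-1$ and contains the image of every $\Omega\in S_z$. Consequently $\dim S\leq\binom{\rho+1}{2}$.
\end{lemma}

\begin{proof}
Choose $z$ with $\dim Sz=\rho$ and $Sz\not\subset z^\perp$. Lemma \ref{lem:perturb}, applied to the maps $\Omega\mapsto\Omega z$, shows that the image of $\Omega\in S_z$ lies in $Sz$. By symmetry it is orthogonal to $z$. The symmetric matrices with image in $W_z$ form a space of dimension $\binom\rho2$, and $\dim S=\rho+\dim S_z$.
\end{proof}

The exceptional value $n_2=10$ requires a refinement.

\begin{lemma}\label{lem:nearfull}
Let $S$ be the space of stress matrices of a generic planar realization of $G$. Let $W$ be the span of their rows and $r=\dim W$. If $\dim S\geq\binom r2+2$, then the planar support $H$ of $G$ is $2$-rigid and has $r+4$ vertices.
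\end{lemma}

\begin{proof}
We use induction on $r$. If $H$ is complete, then $\lambda\lambda^T\in S$ for every affine dependency $\lambda$ of its lifted vertices, and the claim follows.

Otherwise let $i,j$ be non-adjacent vertices of $H$, and let $L\subset W$ be the space of $i$-th rows. The $j$-th coordinate vanishes on $L$ but not on $W$, so $\dim L\leq r-1$. Let $S',W',H'$ be the corresponding objects for $G-i$. Then
\[
\dim S'=\dim S-\dim L\geq\tbinom{r-1}{2}+2,
\]
which forces $\dim W'\geq r-1$. So $W'$ is the hyperplane of $W$ on which the $i$-th coordinate vanishes. By induction $H'$ is $2$-rigid with $r+3$ vertices. If $i$ is the only vertex of $H$ outside $H'$, we are done, since $i$ has degree at least $4$.

Suppose $i'$ is another such vertex. Its coordinate vanishes on $W'$ but not on $W$. Hence in every $\Omega\in S$ the row $i'$ is a fixed non-zero multiple of the row $i$. If $i$ had four neighbors in the $2$-rigid graph $H'$, there would be a stress involving $i$ but not $i'$. So $i$ has at most three neighbors in $H'$. An element of $L\cap W'$ is an affine dependency of these neighbors and therefore vanishes. Thus $\dim L\leq1$ and $\dim S\leq\dim S'+1\leq\binom r2+1$, a contradiction.
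\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
The lower bound follows from Lemma \ref{lem:dim} and $\mu_3\geq10$. Let $S$ be as above for $G=M$ and $\rho=\rho(S)$. Proposition \ref{prop:fog} and \eqref{eq:semi} give $c(M)\leq|V|+6-\rho$. Lemma \ref{lem:sym} gives $6g\leq\binom{\rho+1}2$, that is
\[
\rho+4\geq\tfrac12\big(7+\sqrt{1+48g}\,\big).
\]
By \eqref{eq:JR} the upper bound follows unless $g=2$ and $\rho=5$.

In this case $\dim S=12$. For generic $z$ we have $\dim S_z=7$, and so $\rho(S_z)\geq4$ by Lemma \ref{lem:sym}. Since $\dim W_z=4$, we get $W_z=S_zz'\subset Sz'$ for $z'$ in an open dense set. Choose generic $z_1,z_2$ with $W_{z_1}\not\subset z_2^\perp$, so that $W_{z_1}\neq W_{z_2}$. Then $Sz'=W_{z_1}+W_{z_2}$ for $z'$ in an open dense set. Hence the rows of all $\Omega\in S$ span a space of dimension $5$. By Lemma \ref{lem:nearfull} the planar support is $2$-rigid with $9$ vertices, so it has $21+12=33$ edges. By Euler's formula it triangulates the surface of genus $2$, which contradicts $n_2=10$.

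It remains to realize all values. We use two operations.
\begin{enumerate}
\item \emph{Stacking} a face inserts a vertex of degree $3$. It keeps $s$ and raises $c$ by one.
\item \emph{Subdividing} an edge $e$ deletes $e$ and inserts a vertex of degree $4$. The result has $s=s(M-e)$. If $e$ is in the support, this lowers $s$ by one and keeps $c$.
\end{enumerate}
A triangulation with $n_g$ vertices has $c=10$ by the bounds just proved, and hence $s=6g+4-n_g$. We subdivide $a\leq6g+4-n_g$ times, always in the current support, and then stack $b$ times. The result has $|V|=n_g+a+b$ and $c=10+b$. These pairs fill the stated range.
\end{proof}

\section{The support of isothermic stresses}\label{sec:support}

For a generic framework in Euclidean space, all motions lie in the kernel of all stress matrices \cite{Connelly,GHT}. On the paraboloid this holds only up to an error term. We remove the error by flattening, and obtain a local condition on the motions at each vertex of the support.

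\begin{proposition}\label{prop:support}
If a non-empty graph $H$ is its own support, then
\[
n(H)\leq 7t(H)-6s(H).
\]
\end{proposition}

\begin{proof}
We write $n,m,s,t$ for the numbers belonging to $H$. Let $(y,z)$ be generic and consider \eqref{eq:flat} with $\delta=\nu^{-2}$, $\nu\in\mathbb N$. Since $(y,z/\nu)$ is generic, the space $U^\nu$ of motions of $p^\delta$ has dimension $4n-m+s$, and there is a stress $\Omega^\nu$ which is non-zero on every edge.

We apply Lemma \ref{lem:perturb} to the derivative of $R(p^\delta)$ with respect to $z_i$ and pair the result with $\Omega^\nu$. Since $\partial p_i^\delta/\partial z_i=(0,0,1,2\delta z_i)$, every $q=(q^1,\dots,q^4)\in U^\nu$ satisfies
\begin{equation}\label{eq:second}
(\Omega^\nu q^3)_i+2\delta z_i\,(\Omega^\nu q^4)_i=0\qquad\forall i .
\end{equation}
We scale each row of $\Omega^\nu$ separately to unit length. Along a subsequence, the $i$-th row converges to a unit vector $a_i$ for every $i$, and $U^\nu$ converges to a space $U$ of the same dimension. The elements of $U$ are motions of $p^0$, and \eqref{eq:second} becomes
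\[
\langle a_i,q^3\rangle=0\qquad\forall i,\ \forall q\in U .
\]
If $q\in U$ and $q^3=0$, then $(q^1,q^2,q^4)$ is a motion of the lift of $y$. So the image of $U$ under $q\mapsto q^3$ has dimension at least $(4n-m+s)-(3n-m+t)=n+s-t$. Therefore
\begin{equation}\label{eq:rank}
\dim\operatorname{span}\{a_i\mid i\in V(H)\}\leq t-s .
\end{equation}

We now bound this dimension from below. The vector $a_i$ is an affine dependency of $p^0$ supported in $N[i]$. Any five points of $p^0$ are affinely independent, so $a_i$ has at least six non-zero entries.

By deleting $t$ suitable edges from $H$ we obtain a graph without planar stresses. Each of its subgraphs with $x\geq3$ vertices has at most $3x-6$ edges, and thus a vertex of degree at most $5$. Hence the vertices can be ordered so that the number $b(j)$ of earlier neighbors of $j$ in $H$ satisfies
\[
\sum_j\max\{0,b(j)-5\}\leq t .
\]
Let $\pi(i)$ be the last vertex at which $a_i$ is non-zero, and let $P$ be the image of $\pi$. Vectors with different last entries are independent, so $|P|\leq t-s$ by \eqref{eq:rank}. If $\pi(i)$ is earlier than $i$, then $b(i)\geq6$. Otherwise $i$ is equal to $\pi(i)$ or is an earlier neighbor of it. Thus
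\[
n\leq\sum_{j\in P}(b(j)+1)+\#\{i\notin P\mid b(i)\geq6\}\leq6|P|+t\leq 7t-6s. \qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:support}]
The support $H$ of $M$ is its own support, and $t(H)\leq6g$ by Proposition \ref{prop:fog}. Hence $n(H)\leq42g$.
\end{proof}

Passing from a linear bound on minimal obstructions to a logarithmic bound on cycles is familiar from the coloring of embedded graphs \cite{PT}.

\begin{proof}[Proof of the first claim in Theorem \ref{thm:cycles}]
Suppose $s(M)>0$ and let $H$ be a minimal subgraph with $s(H)>0$. It is connected and is its own support. Capping the boundary of a regular neighborhood of $H$ with disks gives a closed surface $\Sigma$ of genus $h\leq g$. By Propositions \ref{prop:fog} and \ref{prop:support} we have $n:=n(H)\leq42h-6$, and in particular $h\geq1$.

We delete from $H$ the edges dual to a spanning tree of its dual graph in $\Sigma$. What remains is a connected graph $\Gamma$ with one face, $n$ vertices and $n+2h-1$ edges. No cycle of $\Gamma$ separates $\Sigma$. So it separates neither the neighborhood of $H$ nor $M$. It suffices to find a cycle in $\Gamma$ of length at most $48\log_2(2h)$.

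If $h\leq2$, any cycle will do. If $h\geq3$, then $24\,m(\Gamma)\geq25\,n(\Gamma)$. Let $\Gamma'$ be a minimal non-empty subgraph with this property. It is connected, is not a cycle and has minimum degree at least $2$. It has no path of $24$ vertices of degree $2$, since these could be deleted. So $\Gamma'$ arises from a multigraph of minimum degree at least $3$ by dividing each edge into at most $24$ edges.

This multigraph has $x\leq2(m(\Gamma')-n(\Gamma'))\leq4h-2$ vertices. If its girth is $\gamma$, counting the vertices in a ball gives $x+2\geq2^{\gamma/2+1}$. Hence $\gamma\leq2\log_2(2h)$, as required.
\end{proof}

\section{Triangulated tori}\label{sec:tori}

We call a graph \emph{sparse} if $e(X)\leq4|X|-10$ for all $|X|\geq4$. This is automatic for $|X|\leq5$. Since $\mu_3\geq10$, every graph satisfies
\begin{equation}\label{eq:maxwell}
s(G)\geq s(G[X])\geq e(X)-4|X|+10\qquad\text{for }|X|\geq4 .
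\end{equation}
In particular graphs with $s=0$ are sparse. We prove the converse on the torus. The strategy of enlarging a rigid subgraph is a usual one, see for example \cite{GGJN}.

In a sparse graph, a set $X$ is \emph{tight} if $|X|\geq6$ and $e(X)=4|X|-10$. Two tight sets with at least four common vertices have a tight union, because $e(X\cup X')\geq e(X)+e(X')-e(X\cap X')$.

A \emph{block} is a graph with $n\geq6$, $m=4n-10$ and $s=0$. It is non-planar and $3$-rigid. It is also $4$-connected, since otherwise one side of a cut of three vertices could be rotated about their plane in $\R^4$.

A connected non-planar graph in the torus has only disks as faces, and their lengths $\ell$ satisfy
\begin{equation}\label{eq:euler}
\sum(\ell-3)=3n-m .
\end{equation}
For a block the right side is $10-n\leq4$, so its faces have length at most $7$.

\begin{lemma}\label{lem:disk}
Let $G$ be embedded in the torus and let $T\subset G$ be a block. Let $Q\subset G$ have $x\geq6$ vertices, $j$ of which lie in $T$. Suppose $Y:=V(Q)\setminus V(T)$ is connected in $Q$ and meets at least $4x-9-\binom j2$ edges of $Q$. Then $j\geq4$.
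\end{lemma}

\begin{proof}
Suppose $j\leq3$. The set $Y$ lies in one face of $T$, which we view as a polygon with at most $7$ corners. If $j=0$, then $Q$ is planar and has too many edges. So let $j\geq1$.

Any three consecutive corners belong to distinct vertices. Hence a vertex occupies at most two corners. If three vertices occupied six corners, these would be consecutive and read $a,b,c,a,b,c$. The boundary would then traverse $\{ab\}$ twice in the same direction, which is impossible on an oriented surface. So the vertices of $Q$ occupy at most $2$, $4$ or $5$ corners for $j=1$, $2$ or $3$. Call this bound $\beta$.

By Euler's formula in the disk, at most $3|Y|+\beta-3$ edges of $Q$ meet $Y$. Since $|Y|=x-j$, we obtain $x\leq\beta+6+\binom j2-3j$. The right side is $5$ in all three cases, a contradiction.
\end{proof}

\begin{corollary}\label{cor:blocks}
Let $T,T'$ be blocks in a graph embedded in the torus. Suppose an edge $\{ab\}$ not in $T'$ has both ends in $T'$, and $a\notin V(T)$. Then $T$ and $T'$ have at least four common vertices.
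\end{corollary}

\begin{proof}
Otherwise $V(T')\setminus V(T)$ is connected in $T'$, and Lemma \ref{lem:disk} applied to $Q=T'+ab$ gives a contradiction.
\end{proof}

\begin{proposition}\label{prop:torus}
Every sparse graph embedded in the torus has $s=0$.
\end{proposition}

\begin{proof}
Let $H$ be a counterexample with the fewest vertices, and among these with the fewest edges. It is connected and has minimum degree at least $5$. It is non-planar by \eqref{eq:semi} and Proposition \ref{prop:fog}. Every tight proper subset of $V(H)$ induces a block. We call a vertex \emph{good} if it has degree $5$ and lies in a triangle of $H$.

\emph{Step 1: If $v$ is good and $a,b\in N(v)$ are non-adjacent, then some tight set contains $a$ and $b$ but not $v$.}
The graph $H-v+ab$ embeds in the torus, with the new edge drawn through $v$. By Lemma \ref{lem:henneberg} it has a stress. By minimality it is not sparse, which gives the tight set.

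\emph{Step 2: There is no good vertex.}
Suppose there is one. Since $H$ contains no $K_6$, Step 1 provides a tight proper subset. Let $T$ be a largest one. A vertex $v\notin T$ has at most three neighbors in $T$. Indeed, five would violate sparsity. With four, $T\cup\{v\}$ would be tight and hence equal to $V(H)$, and then $v$ would have degree $4$.

Let $Y$ be a component of $H-T$. Then $|Y|\geq3$, and $Y$ lies in a face of $H[T]$ of length $\ell\leq7$. We claim that $Y$ contains a good vertex. The edges meeting $Y$ divide the $\ell$-gon into disks. Let $\xi$ be the sum of their lengths, each diminished by $3$. By Euler's formula exactly $3|Y|+\ell-3-\xi$ edges meet $Y$. Suppose none of the $n_5$ vertices of degree $5$ in $Y$ is good. Each of their corners then lies in a disk of length at least $4$, and such a disk contributes at least $1/4$ per corner to $\xi$. So $\xi\geq 5n_5/4$. With $e(Y)\leq3|Y|-6$ we get
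\[
6|Y|-n_5\leq\sum_{v\in Y}\deg v\leq6|Y|+\ell-9-\xi<6|Y|-n_5,
\]
which is absurd.

Now let $v\in Y$ be good. Suppose $a\in N(v)\setminus T$ is not adjacent to some other $b\in N(v)$, and let $T'$ be the tight set from Step 1. Corollary \ref{cor:blocks}, applied in $H-v+ab$, gives $|T\cap T'|\geq4$. Then $T\cup T'$ is tight, misses $v$ and is larger than $T$, which is impossible. So every vertex of $N[v]\setminus T$ is adjacent to all other vertices of $N[v]$. With $j=|N[v]\cap T|\leq3$, this means that $15-\binom j2$ edges of $H[N[v]]$ meet $N[v]\setminus T$. This contradicts Lemma \ref{lem:disk} with $x=6$.

\emph{Step 3: $H$ is a $6$-regular triangulation with $n\geq10$ vertices.}
Let now $n_5$ count all vertices of degree $5$, and put $\xi=3n-m$. By \eqref{eq:euler} and Step 2 we have $\xi\geq5n_5/4$. Also $6n-2\xi=2m\geq6n-n_5$. Hence $n_5=\xi=0$, and all degrees are $6$. Sparsity gives $3n\leq4n-10$.

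\emph{Step 4: The ends of some edge $\{vw\}$ have two or three common neighbors, and exactly three if $n=10$.}
There are always at least two. Suppose there are always at least four, and fix a vertex $v$. Each neighbor of $v$ has at most one neighbor outside $N[v]$. So a vertex at distance two from $v$ has at least five neighbors in $N(v)$, and there is at most one such vertex. An edge from it to a vertex at distance three would lie in no triangle. Hence $n\leq8$, a contradiction.

Now let $n=10$. A $6$-regular torus is a quotient of the triangular lattice by translations \cite{Alt}. So $H$ is a Cayley graph of $\mathbb Z/10$ with six distinct generators $\pm a,\pm b,\pm(a+b)$. They are $\{\pm1,\pm2,\pm3\}$ or $\{\pm1,\pm3,\pm4\}$, and multiplication by $3$ maps the first set to the second. In the first graph, $0$ and $2$ have exactly the common neighbors $-1,1,3$.

\emph{Step 5: Conclusion.}
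The graph $H/vw$ embeds in the torus and has a stress by Lemma \ref{lem:split}. So it has a set $X'$ with $e(X')\geq4|X'|-9$ and $|X'|\geq6$, which must contain the merged vertex. Since $e(X')\leq3|X'|$, we have $|X'|\leq9$. Its preimage $X$ has $x$ vertices with $7\leq x\leq10$. If $X$ contains $\kappa$ common neighbors of $v$ and $w$, then
\[
e(X)\geq4x-12+\kappa .
\]
If $X=V(H)$, then $n=10$ and $\kappa=3$, and we get $m\geq31$, which is false. So $Y:=V(H)\setminus X$ is non-empty. As $e(X)>3x-6$, the graph $H[X]$ is non-planar. Hence $H[Y]$ lies in disks and is planar. Counting the edges between $X$ and $Y$ gives
\[
6|Y|-2e(Y)=6x-2e(X)\leq24-2x-2\kappa .
\]
If $|Y|\geq3$, the left side is at least $12$ and the right side at most $10$. If $|Y|=2$, the left side is at least $10$, while $x\geq8$. If $|Y|=1$, the left side is $6$, while $x\geq9$ and $\kappa\geq1$. Each case is a contradiction.
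\end{proof}

\begin{proof}[Proof of the first claim in Theorem \ref{thm:count}]
By Lemma \ref{lem:dim} the inequality says $s(M)\geq\Delta(M)$, which is \eqref{eq:maxwell}. For $g=0$ we have $s(M)\leq t(M)=0$.

Let $g=1$ and $s(M)>0$. Deleting $s(M)$ suitable edges leaves a graph $B$ with $s(B)=0$, such that putting back any one of them creates a stress. By Proposition \ref{prop:torus} each deleted edge has both ends in a tight set of $B$. Let $T$ be a maximal tight set of $B$. If a deleted edge had an end outside $T$, then by Corollary \ref{cor:blocks} its tight set would share four vertices with $T$, and the union would be a larger tight set. So $T$ contains all deleted edges, and $s(M)=e(T)-4|T|+10\leq\Delta(M)$.
\end{proof}

Since $e(T)\leq3|T|$, we have $|T|\leq9$. By \eqref{eq:maxwell} all stresses of $M$ are supported on $T$. So the support of a torus has at most $9$ vertices.

\section{Example: Connected sums}\label{sec:sums}

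\begin{proof}[Proof of the second claim in Theorem \ref{thm:support}]
The quotient of the triangular lattice $\Lambda$ by $3\Lambda$ is a $6$-regular torus with $9$ vertices and $27$ edges. It has a stress by \eqref{eq:maxwell}. Sets of $8$, $7$ and $6$ vertices span at most $21$, $16$ and $12$ edges. So by Proposition \ref{prop:torus} the stress involves all nine vertices.

By repeated stacking we create two disjoint faces which avoid the original vertices. A connected sum of $g$ copies along such faces contains $g$ disjoint copies of the original graph. Its support has at least $9g$ vertices.
\end{proof}

The next example contains the four-dimensional double banana, a well-known sparse graph with a stress \cite{GGJN}.

\begin{proof}[Proof of the second claim in Theorem \ref{thm:count}]
Adding a vertex of degree at most $4$ preserves sparsity. Moreover, if two sparse graphs intersect in three vertices and at least two edges, then their union is sparse. Indeed, let $X$ meet them in $X_1$ and $X_2$. If both parts have at least four vertices, then
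\[
e(X)\leq4|X|+4|X_1\cap X_2|-20-e(X_1\cap X_2)\leq4|X|-10 .
\]
If $|X_2|\leq3$, the vertices of $X_2\setminus X_1$ have degree at most $2$ in $X$, and the first remark applies. The case $|X_1|\leq3$ is symmetric.

Take the torus with graph $K_7$ and subdivide two edges at a vertex $w$. Call the result $M_1$. The two new vertices and then $w$ can be removed as vertices of degree at most $4$, leaving $K_6$. Hence the stresses of $M_1$ are the multiples of $\lambda\lambda^T$, where $\lambda$ is the affine dependency of these six points. This stress is non-zero on all edges of $K_6$. Let $\{abc\}$ be a face of the original torus not containing $w$. Then $s(M_1-ab)=0$, so $M_1-ab$ is sparse.

We form the connected sum of $M_1$ and its mirror image along $\{abc\}$, and subdivide $\{ab\}$. The resulting surface has genus $2$ and is sparse by the remarks above. It carries the combination of the two stresses which cancels on $\{ab\}$. For $g>2$ we take further connected sums with tori having $s=0$, which exist by Theorem \ref{thm:range}. This preserves both sparsity and the stress.
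\end{proof}

\section{Example: Surfaces without short cycles}\label{sec:long}

\begin{proof}[Proof of the second claim in Theorem \ref{thm:cycles}]
For $g<49$ we have $\log_7g<3$, and the examples of Section \ref{sec:sums} suffice. Let $g\geq49$ and $\gamma=\lfloor\log_7g\rfloor+1$. Erd\H{o}s and Sachs \cite{ES} showed that there is a connected $8$-regular graph of girth at least $\gamma$ with $n\leq4\sum_{i=1}^{\gamma-2}7^i$ vertices. It has $4n$ edges, and hence a stress by \eqref{eq:maxwell}.

Any cyclic ordering of the edges at the vertices embeds it cellularly in an oriented surface of genus $g_0\leq(3n+1)/2\leq7^{\gamma-1}\leq g$. At one vertex we attach $g-g_0$ interlaced pairs of cycles of length $\gamma$. This gives a graph $H$ of girth at least $\gamma$ which is cellularly embedded in the surface of genus $g$.

Into each face, with boundary walk $a_1,\dots,a_\ell$, we insert $\gamma$ concentric cycles of length $\ell$ and a central vertex. We join the first cycle $b_1,\dots,b_\ell$ to the boundary by the triangles $\{a_ia_{i+1}b_i\}$ and $\{a_{i+1}b_{i+1}b_i\}$. We join consecutive cycles in the same way, and the last cycle to the center. The resulting triangulated surface contains $H$ and so is generically isothermic.

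Consider a cycle with fewer than $\gamma$ edges. If it contains a central vertex, it cannot reach $H$ and stays inside a disk. Otherwise, sending the $i$-th vertex of each inserted cycle to $a_i$ maps it to a homotopic closed walk in $H$ with fewer than $\gamma$ edges. Such a walk is contractible in $H$. Hence every non-contractible cycle has at least $\gamma>\log_7g$ edges.
\end{proof}

\end{document}
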